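# Fading Interference Channels without Free Receiver CSI: Integer Codebooks Beat Gaussian Han–Kobayashi Coding, and the K-User Capacity Region to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

***Abstract:*** **Constant-gap results for the fading Interference Channel (IC) give the receivers the Channel State Information (CSI) for free. We study what remains when they are not given it. First, for the two-user Rayleigh block-fading IC with no CSI, Han–Kobayashi (HK) coding with Gaussian codebooks is shown not to be within any constant gap of capacity, whatever pilots, covariances, power control and time-sharing it uses. For each coherence time $T\ge6$ there is an interval of interference exponents, tending to $(1/2,2/3)$ as $T$ grows, on which single-user codes over integer constellations achieve strictly more generalized degrees of freedom. The gain comes from an alignment that is created by the channel uncertainty itself. Second, we consider $K$ users in $d$ dimensions with path-loss exponent $\eta$, where all nodes know the gains of the links shorter than $r$ and $T\le r^d$. For large $K$, the capacity region is the cube of side $\frac12\log(1+\min\{\mathrm{SNR},r^{\eta-d}\})$, to within a constant average gap per user.**

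## I. INTRODUCTION

The HK scheme [1] with Gaussian codebooks achieves the capacity region of the two-user Gaussian IC to within one bit [2]. Farsani [3] extended this to ergodic fading when each transmitter knows the strength of the interference it causes. For Rayleigh fading, Sebastian, Karakus and Diggavi [4] removed that condition, with a gap of 1.83 bits. All these results assume that the receivers know their channels exactly. In a wireless network, however, the channel must be learned from the signals that carry the data, and most links of a large network cannot be learned at all. This paper asks which parts of the constant-gap theory survive.

For two users with no CSI at any node, Sebastian and Diggavi [5] derived the Generalized Degrees of Freedom (GDoF) of Gaussian rate splitting, without a matching converse. It is natural to expect Gaussian codebooks to remain optimal. The gains of structured codes, as in [6], rely on precise channel knowledge, and they vanish under transmitter uncertainty in the settings of [7], [8]. Discrete inputs have been used on the two-user Gaussian IC to match HK rates with simpler receivers [9]. The counterexamples to HK optimality in [10] are specially chosen discrete channels.

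We show that this expectation is wrong. Suppose that the interferer sends an integer vector, and that the desired user sends an integer vector with smaller entries. Adding a multiple of the desired vector to the interfering vector then has the same effect as changing the direct gain, which the receiver does not know anyway. Many interfering vectors therefore look alike at the unintended receiver, while they stay distinguishable at their own. Theorem 1 proves that this effect beats every Gaussian HK scheme by a multiple of $\log\mathrm{SNR}$.

For many users with global CSI, interference alignment gives each user about half of its interference-free rate [11], [12], and this can be optimal [13]. Lozano, Heath and Andrews [14] argued that rates saturate in large networks, where such CSI is unavailable. Their analysis covers pilot-based schemes and restricted input laws. The converses in [15], [16] also restrict the input laws of the interferers. Theorem 2 connects the two pictures. It gives the capacity region, over all codes, as a function of the range of the available CSI.

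Section II contains the models, and Section III contains the results.

## II. PRELIMINARIES AND DEFINITIONS

Logarithms are natural. Signals are row vectors in $\mathbb C^T$, and $x(t)$ is the $t$-th entry of $x$. We write $\|\cdot\|$ for the Frobenius norm and $\preceq$ for the positive semidefinite order. Gaussian variables are proper complex.

***The block-fading IC:*** In each block of $T$ channel uses, receiver $u$ observes
$$Y_u=\sum_vH_{uv}x_v+Z_u. \tag{1}$$
The gains $H_{uv}\sim\mathcal{CN}(0,g_{uv})$ and the noises $Z_u\sim\mathcal{CN}(0,I)$ are independent of each other and across blocks. At the start of a block, all nodes receive the same side information, which is a fixed function of the gains.

*Encoding and decoding:* A code spans $B$ blocks. The input of transmitter $v$ depends on its own message and on the side information so far, and it has expected average power at most $P$. Receiver $u$ decodes its own message from its outputs and the side information. Rates are per channel use, and they are achievable if the average error probability can be made to vanish as $B\to\infty$.

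***Model A (two users, no CSI):*** The side information is empty, and the interference-to-noise ratio is $P^\alpha$. After normalizing the inputs,
$$Y_i=\sqrt P\,H_{ii}x_i+P^{\alpha/2}H_{ij}x_j+Z_i,\qquad\{i,j\}=\{1,2\}, \tag{2}$$
with $\mathcal{CN}(0,1)$ gains and $\mathbb E\|x_i\|^2\le T$. The sum capacity is $C_\Sigma(P)$.

***Definition:*** *A Gaussian HK scheme uses the HK region of the block channel (2) with a time-sharing variable $Q$ and inputs $x_i=U_i+V_i$. Given $Q$, the common parts $U_i\sim\mathcal{CN}(\mu_i,\Lambda_i')$ and the private parts $V_i\sim\mathcal{CN}(0,\Lambda_i)$ are independent. The means (pilots) and the $T\times T$ covariances are arbitrary functions of $Q$ and $P$, subject to the average power constraint. The supremum of the sum rates of these schemes is $R_G(P)$.*

Every rate pair in the HK region satisfies [17]
$$T(R_1+R_2)\le I(x_1,U_2;Y_1|U_1,Q)+I(x_2,U_1;Y_2|U_2,Q). \tag{3}$$

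***Model B ($K$ users, local CSI):*** The users are the points of $\{1,\dots,\ell\}^d$, so $K=\ell^d$. With $|\cdot|$ the maximum norm and $\eta>d$, assume
$$\kappa^{-1}\le g_{uv}(1+|u-v|)^\eta\le\kappa .$$
The side information is $(H_{uv}:|u-v|<r)$, for an integer $r$ with $1\le r\le\ell$ and $T\le r^d$. A code *with feedback* may also let every input depend on all past outputs of all receivers.

***Lemma 1)*** *Let $H\sim\mathcal{CN}(0,1)$.*

*(i) $\mathbb E\log|aH+b|^2\ge\max\{\mathbb E\log|aH|^2,\log|b|^2\}$.*

*(ii) Let $x\in\mathbb C^T$ be Gaussian with any mean, and let $w=a+xAx^\dagger$ with $a\ge0$ and $A\succeq0$. Then $\mathbb E\log^+(\mathbb Ew/w)$ is bounded by a function of $T$ alone.*

*(iii) If $Y=Hu+W$, where $W$ is uncorrelated with $H$ and $\mathbb E[W^\dagger W]=\Omega$, then $I(H;Y)\ge\log(1+u\Omega^{-1}u^\dagger)$.*

*Proof of Lemma 1)* For (i), the average of $\log|aH+b|$ over the phase of $H$ is $\log\max\{|aH|,|b|\}$. For (ii), it suffices to take $a=0$. Some entry $y$ of $xA^{1/2}$ has $\mathbb E|y|^2\ge\mathbb Ew/T$, and every Gaussian scalar satisfies $\Pr(|y|^2\le\delta\,\mathbb E|y|^2)\le C\delta$. Part (iii) is the linear estimation bound [18]. ■

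## III. MAIN RESULTS

### A. Two users without CSI

In this subsection, $O(\cdot)$ and $C$ hide constants that depend only on $T$ and $\alpha$. Define
$$k_1=2\alpha-1,\qquad k_2=\frac{(T-1)(1-\alpha)}T,\qquad\Delta=k_2-k_1 .$$
Note that $\Delta>0$ exactly when $\alpha<\frac{2T-1}{3T-1}$. We begin with an inner bound.

***Proposition 1)*** *If $T\ge3$ and $\frac12<\alpha<\frac{2T-1}{3T-1}$, then*
$$T\,C_\Sigma(P)\ge\big[2(T-2)\alpha+\Delta\big]\log P-o(\log P).$$

*Proof of Proposition 1)* Let $q_i=\lceil P^{k_i/2}\rceil$, and let $\mathcal Q_i$ be the set of Gaussian integers with real and imaginary parts in $[q_i,2q_i)$. Let $A_2$ be uniform on $\mathcal Q_2^T$. Let $A_1(1)=q_1$, and let the other entries of $A_1$ be independent and uniform on $\mathcal Q_1$. The inputs are
$$x_i=A_i/q_i+P^{-\alpha/2}V_i,\qquad V_i\sim\mathcal{CN}(0,I). \tag{4}$$
The factor $1/3$ needed for the power constraint is absorbed into the gains, which changes only constants. Single-user random coding achieves $TR_i=I(A_i,V_i;Y_i)$. Write
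$$Y_i=\sqrt P\,H_{ii}A_i/q_i+W_i,\qquad W_i=P^{(1-\alpha)/2}H_{ii}V_i+P^{\alpha/2}H_{ij}x_j+Z_i .$$
Since $\alpha>1/2$, we have $\mathbb E\|W_i\|^2=O(P^\alpha)$.

*Step 1: $H(A_i|Y_i)=o(\log P)$.* Let $\epsilon=P^{(\alpha-1)/2}\log P$. Call two constellation vectors *close* if their ratios $A(t)/A(1)$ differ by at most $\epsilon$ for all $t$. Let $N(A)$ be the number of constellation vectors close to $A$.

With probability tending to one, the ratios $Y_i(t)/Y_i(1)$ are within $\epsilon/2$ of those of $A_i$. On that event, every vector that passes this test is close to $A_i$. Hence
$$H(A_i|Y_i)\le\log\mathbb EN(A_i)+o(\log P).$$
For user 1, $N=1$ for large $P$, because $k_1<1-\alpha$ gives $\epsilon<1/q_1$.

For user 2, put $q=q_2$. We count the close pairs with first entries $a,a'$, whose greatest common divisor in $\mathbb Z[\mathrm i]$ is $g$. In every other coordinate, the entries $b,b'$ satisfy $|ba'-b'a|\le8\epsilon q^2$. This difference is a multiple of $g$, so it takes $O(1+\epsilon^2q^4/|g|^2)$ values. Each value fixes $b$ modulo $a/g$, which leaves $O(|g|^2)$ choices of $(b,b')$.

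There are $O(q^4/|g|^4)$ pairs $(a,a')$ divisible by a given $g$, and $|g|\le3q$. Therefore
$$\mathbb EN(A_2)\le\frac C{q^{2T}}\Big[q^4(\epsilon^2q^4)^{T-1}+\sum_{0<|g|\le3q}q^4|g|^{2T-6}\Big]\le C\big(q^{2T}\epsilon^{2(T-1)}+1\big).$$
By the choice of $k_2$, this is $O((\log P)^{2T-2})$.

*Step 2: $h(Y_i|A_i)\ge[1+(T-1)\alpha]\log P-O(1)$.* We have
$$h(Y_i|A_i)=I(H_{ii};Y_i|A_i)+h(W_i|H_{ii}).$$
The first term is at least $(1-\alpha)\log P-O(1)$ by Lemma 1(iii). Given $H_{ii}$ and $H_{ij}$, the entries of $W_i$ are independent, so
$$h(W_i|H_{ii})\ge h(W_i(1)|H_{ii})+\sum_{t\ge2}h(W_i(t)|H_{ii},H_{ij}).$$
We show that each of these $T$ terms is at least $\alpha\log P-O(1)$.

For $t=1$, condition on everything except $H_{ij}$, and use $\mathbb E\log|x_j(1)|^2\ge0$ from Lemma 1(i).

For $t\ge2$, condition also on $V_j$ and $Z_i$. What remains is $bA_j(t)+\sigma V_i(t)$, with $b=P^{\alpha/2}H_{ij}/q_j$ and $\sigma=P^{(1-\alpha)/2}H_{ii}$. Summing the Gaussian density over the lattice bounds the density of this variable by
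$$Cq_j^{-2}\big(|b|^{-2}+|\sigma|^{-2}\big)\le CP^{-\alpha}\big(|H_{ij}|^{-2}+|H_{ii}|^{-2}\big),$$
where we used $q_j^2\ge P^{2\alpha-1}$. Taking the expected logarithm completes the step.

Since $h(Y_i)=I(A_i;Y_i)+h(Y_i|A_i)$, Steps 1 and 2 give, up to $o(\log P)$,
$$h(Y_1)\ge[(T-1)k_1+1+(T-1)\alpha]\log P,\qquad h(Y_2)\ge[Tk_2+1+(T-1)\alpha]\log P. \tag{5}$$

*Step 3: the interference terms.* Suppose that $Y=\xi a+\xi'a'+N$ with known vectors $a,a'$, and that $\mathbb E|\xi|^2=O(P)$ and $\mathbb E|\xi'|^2=O(P^\alpha)$. The Gaussian entropy bound gives
$$h(Y)\le(1+\alpha)\log P+C\log\big(2+\|a\|^2+\|a'\|^2+\mathbb E\|N\|^2\big). \tag{6}$$
In both applications below, the last term has bounded expectation.

At receiver 2, apply (6) given $(A_2,V_2,A_1)$, with $a=x_2$ and $a'=A_1/q_1$. Adding $H(A_1)$ gives
$$h(Y_2|A_2,V_2)\le[1+\alpha+(T-1)k_1]\log P+O(1). \tag{7}$$

At receiver 1, we do not need to describe all of $A_2$. Let $f$ be a Gaussian integer nearest to $A_2(1)/q_1$, and set $A^\circ=A_2-fA_1$. Because $q_1\le q_2$, the number $\phi=fq_1/q_2$ is bounded. The first entry of $A^\circ$ has size $O(q_1)$ and the others have size $O(q_2)$. Thus
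$$H(A^\circ)\le[k_1+(T-1)k_2]\log P+O(1).$$
Substituting $A_1/q_1=x_1-P^{-\alpha/2}V_1$ gives
$$Y_1=\big(\sqrt PH_{11}+P^{\alpha/2}\phi H_{12}\big)x_1+P^{\alpha/2}H_{12}A^\circ/q_2+H_{12}(V_2-\phi V_1)+Z_1. \tag{8}$$
The multiple $fA_1$ has merged with the unknown direct gain. Applying (6) given $(A_1,V_1,A^\circ)$ yields
$$h(Y_1|A_1,V_1)\le[1+\alpha+k_1+(T-1)k_2]\log P+O(1). \tag{9}$$
Subtracting (7) and (9) from the sum of the bounds in (5) leaves the coefficient $2(T-2)\alpha+k_2-k_1$. ■

We next bound all Gaussian HK schemes at once.

***Proposition 2)*** *If $T\ge2$ and $\frac12\le\alpha\le\frac23$, then*
$$T\,R_G(P)\le\max\{2(T-2)\alpha,\;T-1,\;2T(1-\alpha)\}\log P+O(1).$$

*Proof of Proposition 2)* Fix a value of $Q$, and let $\Omega_i=\mathbb E[x_i^\dagger x_i]$ and $s_i=\operatorname{tr}\Omega_i$. The right side of (3) equals $J_1+J_2$, where
$$J_1=h(Y_1|U_1)-h(Y_2|x_2,U_1)$$
and $J_2$ is defined symmetrically. Define the following functions of $U_1$:
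$$\Theta=U_1^\dagger U_1+\Lambda_1,\qquad\Gamma=I+P^\alpha\Theta,\qquad\tau=\operatorname{tr}(\Gamma^{-1}\Omega_2)\le s_2 .$$
The Gaussian entropy bound gives
$$h(Y_1|U_1)\le\mathbb E\log\det(I+P\Theta+P^\alpha\Omega_2)+O(1). \tag{10}$$

For the other entropy, write
$$h(Y_2|x_2,U_1)=h(Y_2|x_2,U_1,H_{21})+I(H_{21};Y_2|x_2,U_1),$$
and let $D=I+Px_2^\dagger x_2+P^\alpha\Lambda_1$. In the first term, $Y_2$ is conditionally Gaussian with covariance at least $\min\{1,|H_{21}|^2\}D$. The second term is at least $\mathbb E\log(1+P^\alpha U_1D^{-1}U_1^\dagger)$ by Lemma 1(iii). Together they give
$$\begin{aligned}h(Y_2|x_2,U_1)&\ge\mathbb E\log\det(\Gamma+Px_2^\dagger x_2)-O(1)\\&=\mathbb E\big[\log\det\Gamma+\log(1+Px_2\Gamma^{-1}x_2^\dagger)\big]-O(1)\\&\ge\mathbb E\big[\log\det\Gamma+\log(1+P\tau)\big]-O(1),\end{aligned} \tag{11}$$
where the last step is Lemma 1(ii).

Work in an eigenbasis of $\Theta$, with eigenvalues $\theta_1\ge\dots\ge\theta_T$. Put $\tau_k=(\Omega_2)_{kk}/(1+P^\alpha\theta_k)$, so that $\sum_k\tau_k=\tau$. Apply Hadamard's inequality to (10), and use $(1+P\theta)/(1+P^\alpha\theta)\le P^{1-\alpha}$. With (11), this gives
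$$J_1\le T(1-\alpha)\log P+\mathbb E\Big[\sum_{k=1}^T\log(1+P^{k_1}\tau_k)-\log(1+P\tau)\Big]+O(1). \tag{12}$$
For $1\le p\le T$, considering $\tau\le P^{-k_1}$ and $\tau>P^{-k_1}$ separately shows that
$$p\log(1+P^{k_1}\tau)-\log(1+P\tau)\le(pk_1-1)^+\log P+T\log(1+s_2)+O(1). \tag{13}$$

*Case 1: one user has $s_i\le P^{-k_1}$, say user 1.* In the counterpart of (12) for $J_2$, all the $\tau_k$ are at most $s_1$. Hence $J_2\le T(1-\alpha)\log P+O(1)$. Bound $J_1$ by (12) and (13) with $p=T$. The coefficient of $\log P$ in $J_1+J_2$ is then
$$2T(1-\alpha)+(Tk_1-1)^+=\max\{2T(1-\alpha),\,T-1\}.$$

*Case 2: both users have $s_i>P^{-k_1}$.* Since $\theta_1\ge\operatorname{tr}\Theta/T$ and $\alpha\le2/3$,
$$P^{k_1}\tau_1\le\frac{Ts_2P^{\alpha-1}}{\operatorname{tr}\Theta}\le Ts_2P^{3\alpha-2}\frac{s_1}{\operatorname{tr}\Theta}\le Ts_2\frac{s_1}{\operatorname{tr}\Theta}.$$
As $\mathbb E\operatorname{tr}\Theta=s_1$, Lemma 1(ii) bounds the $k=1$ term of (12) by $\log(1+s_2)+O(1)$. Bound the remaining terms by (13) with $p=T-1$, and treat $J_2$ in the same way. The coefficient is now
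$$2T(1-\alpha)+2\big((T-1)k_1-1\big)^+=\max\{2T(1-\alpha),\,2(T-2)\alpha\}.$$

In both cases, the remainder is at most $C\log(1+s_1)+C\log(1+s_2)+O(1)$. Its average over $Q$ is $O(1)$, by Jensen's inequality and the power constraint. ■

***Theorem 1)*** *Consider Model A with $T\ge6$ and*
$$\frac{T-1}{2T-4}\le\alpha<\frac{2T-1}{3T-1}. \tag{14}$$
*Then*
$$\liminf_{P\to\infty}\frac{C_\Sigma(P)-R_G(P)}{\log P}\ge\frac\Delta T>0 .$$

*Proof of Theorem 1)* The interval (14) is nonempty because $T^2-6T+3>0$, and it lies in $(1/2,2/3)$. Its lower limit gives $2(T-2)\alpha\ge T-1$. It also gives $\alpha\ge(T+1)/(2T)$, that is, $T-1\ge2T(1-\alpha)$. So the maximum in Proposition 2 is $2(T-2)\alpha$, and Proposition 1 exceeds it by $\Delta$. ■

***Remarks 1:***

1. With receiver CSI, Gaussian HK coding is within a constant gap on the same channel [4]. The failure is therefore caused by withholding the state from the receivers.
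2. With receiver CSI, the sum GDoF in (14) is $2\alpha$. Without it, Gaussian HK coding loses at least $4\alpha/T$. For large $T$ the integer scheme recovers about $(2-3\alpha)/T$, which is a quarter of that amount near $\alpha=1/2$. For $T=10$ and $\alpha=0.6$, it achieves $0.976$, against at most $0.96$.
3. Inputs of the form "constellation plus Gaussian" come from [9]. The new element is the reduction modulo $A_1$ in (8). The underlying fact is that a grid meets lines of small rational slope in many points. This is the classical extremal example of incidence geometry; see [19].

### B. The $K$-user network with local CSI

In this subsection, $c$ denotes a constant that depends only on $(d,\eta,\kappa)$ and may change from line to line. Put
$$\beta=\min\{P,\,r^{\eta-d}\},\qquad C^*=\log(1+\beta).$$

***Theorem 2)*** *Consider Model B.*

*I. All users can simultaneously achieve the rate $(\frac12C^*-c)^+$, without feedback.*

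*II. Every achievable rate tuple, even with feedback, satisfies*
$$\frac1K\sum_u\Big(R_u-\frac12C^*\Big)^+\le c+c\,\frac{r^d}K\log\big(T(2+P)\big). \tag{15}$$

The last term in (15) is a boundary effect, and it vanishes as $K\to\infty$.

*Proof of Part I)* We apply ergodic alignment [12] within clusters. Assume $P\ge1$, since otherwise $C^*\le\log2$. Tile $\mathbb Z^d$ with cubes of side $r$, and let $\delta_u\ge1$ be the distance from $u$ to the complement of its cube. The gain matrix inside a cube is part of the side information. Let $*$ denote negation of its off-diagonal entries, which preserves its law.

Choose a finite partition of these matrices that $*$ maps onto itself. One class has probability at most $\epsilon$, and the users are silent in it. The other classes have diameter at most $\epsilon$. A block of class $s$ repeats the inputs of an earlier unpaired block of class $s^*$, if there is one. Otherwise it carries new symbols from i.i.d. $\mathcal{CN}(0,P/2)$ codebooks. All but $o(B)$ of the active blocks become paired.

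Adding the outputs of a pair, receiver $u$ obtains $\gamma x_u+w$, where $\gamma$ is known and within $\epsilon$ of $2H_{uu}$. The interferers inside the cube have coefficients of size at most $\epsilon$. The gains from outside the cube are independent of all inputs. So for small $\epsilon$, the law of large numbers bounds the empirical power of $w$ by
$$\nu_u=c\big(1+P\delta_u^{d-\eta}\big)$$
with probability tending to one.

The receiver looks for a codeword whose residual has empirical power at most $\nu_u$. By Chernoff's bound, an independent codeword passes this test with probability at most the product, over symbols, of $e\nu_u/(\nu_u+|\gamma|^2P/2)$. Letting $\epsilon\to0$, user $u$ achieves
$$\tfrac12\log(P/\nu_u)-c\ge\tfrac12C^*-\tfrac{\eta-d}2\log(r/\delta_u)-c .$$
Time-sharing over the $r^d$ shifts of the tiling makes the average of $\log(r/\delta_u)$ at most $c$. The margin between $P/2$ and $P$ allows the codebooks to be fixed without violating the power constraints. ■

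For the converse, fix a code with feedback. Let $\bar{\mathbb E}$ denote expectation averaged over its $B$ blocks.

Split $\{1,\dots,\ell\}$ into $m=\lfloor\ell/r\rfloor$ intervals with lengths in $[r,2r)$. Their products are cells $\mathcal C_j$, $j\in\{1,\dots,m\}^d$, of sizes $n_j\in[r^d,(2r)^d]$. Let $\mathcal N_j$ be the union of the cells $\mathcal C_i$ with $|i-j|\le1$. Reveal to all nodes, for all blocks, the gains
$$H^\circ=(H_{uv}:u\in\mathcal C_j,\ v\in\mathcal N_j,\ \text{all }j).$$
These include the side information. In each block, define
$$S_j=r^{-\eta}\sum_{v\in\mathcal C_j}x_v^\dagger x_v,\qquad L_j=\sum_{|i-j|\le1}S_i,\qquad\Gamma_j=I+\sum_i\frac{S_i}{(1+|i-j|)^\eta}.$$
Let $\Phi_j$ be $\Gamma_j$ with the terms $|i-j|\le1$ removed. For $u\in\mathcal C_j$, put
$$N_u=\sum_{v\notin\mathcal N_j}H_{uv}x_v+Z_u,\qquad\Omega_u=I+\sum_{v\notin\mathcal N_j}g_{uv}x_v^\dagger x_v .$$
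The path-loss assumption gives $c^{-1}\Phi_j\preceq\Omega_u\preceq c\Phi_j$. The power constraint gives $\bar{\mathbb E}\operatorname{tr}S_j\le cTP$.

***Lemma 2)*** *Let $M$ denote all messages and $Y$ all outputs.*

*(a) $h(Y|M,H^\circ)=B\sum_u\bar{\mathbb E}\log\det(\pi e\Omega_u)$, and $\mathbb E[N_u\Omega_u^{-1}N_u^\dagger]=T$.*

*(b) $\sum_jn_j\bar{\mathbb E}[\log\det\Gamma_j-\log\det\Phi_j]\le cKT+cr^dT\log(2+P)$.*

*(c) In each block there are discrete random matrices $\hat\Gamma=(\hat\Gamma_j)$ with $\Gamma_j\preceq\hat\Gamma_j\preceq2\Gamma_j$. Their joint entropy, averaged over blocks, is at most $cKT+cT^2\log(T(2+P))$.*

*Proof of Lemma 2)* (a) Fix $M$, $H^\circ$ and the earlier blocks. The inputs up to time $t$ are then functions of the outputs before time $t$. So in the joint density of the outputs and the unrevealed gains, the inputs are constants once the outputs are fixed.

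Integrating out those gains leaves a product over $u$ of Gaussian densities of $(N_u(1),\dots,N_u(t))$. Their covariances are the leading $t\times t$ submatrices of $\Omega_u$. Divide the densities for $t$ and $t-1$. This shows that, given the past, the $N_u(t)$ are independent Gaussians with the linear prediction means $\mu_{u,t}$ and variances $\sigma_{u,t}^2$ determined by $\Omega_u$. Both claims now follow from the Cholesky identities
$$\prod_t\sigma_{u,t}^2=\det\Omega_u,\qquad\sum_t\frac{|N_u(t)-\mu_{u,t}|^2}{\sigma_{u,t}^2}=N_u\Omega_u^{-1}N_u^\dagger .$$

(b) Divide the indices $j$ into $3^d$ classes by their residues modulo 3. List one class as $j_1,\dots,j_n$, with consecutive members at distance 3. With $\theta=5^{-\eta}$, set
$$F_1=I,\qquad F_{b+1}=\theta(F_b+L_{j_b}).$$
The matrices $L_{j_a}$ involve disjoint sets of cells. For $a<b$, these cells lie at distance between $2$ and $3(b-a)+1$ from $j_b$. Hence $F_b\preceq\Phi_{j_b}$.

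Also $\Gamma_j\preceq\Phi_j+L_j$, and $\log\det(F+L)-\log\det F$ is nonincreasing in $F$. Therefore
$$0\le\log\det\Gamma_{j_b}-\log\det\Phi_{j_b}\le\log\det F_{b+1}-\log\det F_b+T\log(1/\theta).$$
The sum over $b$ telescopes, and Jensen's inequality gives $\bar{\mathbb E}\log\det F_{n+1}\le T\log(1+cP)$. Add over the classes and use $n_j\le(2r)^d$.

(c) By a volume argument, the set $\{I\preceq A\preceq\lambda I\}$ has a $\frac12$-net in operator norm with at most $(5\lambda)^{T^2}$ points. Adding $I/2$ to the nearest point gives $\hat A$ with $A\preceq\hat A\preceq2A$.

Order the cells so that consecutive indices $j,j'$ are at distance 1. Then $2^{-\eta}\Gamma_j\preceq\Gamma_{j'}\preceq2^\eta\Gamma_j$. So the matrix $2^{\eta+1}\hat\Gamma_j^{-1/2}\Gamma_{j'}\hat\Gamma_j^{-1/2}$ lies between $I$ and $2^{2\eta+1}I$. Quantizing it defines $\hat\Gamma_{j'}$ at a cost of $cT^2$. These costs total at most $cT^2m^d\le cKT$, because $T\le r^d$.

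For the first cell, describe $k=\lceil\log_2\operatorname{tr}\Gamma_j\rceil$, whose entropy is at most $(\mathbb Ek+1)\log2$. Then use the net with $\lambda=2^k$. On average this costs at most $cT^2\log(T(2+P))$. ■

*Proof of Part II)* The genie below adapts the construction in [20], and the entropy bound uses the duality method of [21].

*Step 1: pairing.* Let $\mathcal S=\{u:R_u>C^*/2\}$. Walk through each cell along a path with unit steps, and pair consecutive members of $\mathcal S$. Put the first member of each pair in $\mathcal A_j'$ and the second in $\mathcal B_j$. Let $\mathcal A_j$ be $\mathcal A'_j$ together with the unpaired member, if any. Let $\mathcal D_j=\mathcal C_j\setminus\mathcal A_j$, and let $\mathcal A,\mathcal B$ be the unions over all cells.

Let $G=H_{\mathcal A_j'\mathcal B_j}$, with the pairs on its diagonal. Its determinant is affine in each diagonal entry, and the distances within the pairs sum to at most $n_j$. Repeated use of Lemma 1(i) therefore gives
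$$\mathbb E\log|\det G|^2\ge\sum_k\mathbb E\log|G_{kk}|^2\ge-cn_j. \tag{16}$$

*Step 2: the genie.* For $u\in\mathcal C_j$, let $O_u=Y_u-\sum_{v\in\mathcal C_j}H_{uv}x_v$. Define
$$F=H_{\mathcal D_j\mathcal B_j}G^{-1},\qquad\Psi_j=O_{\mathcal D_j}-FO_{\mathcal A_j'} .$$
When $\Psi_j$ is expressed through the outputs, the inputs of $\mathcal B_j$ cancel. So $\Psi_j$ equals $Y_{\mathcal D_j}-FY_{\mathcal A_j'}$ plus a known linear function of inputs outside $\mathcal B$.

Given $H^\circ$ and the messages outside $\mathcal B$, one can therefore rebuild $Y$ from $(Y_{\mathcal A},\Psi)$, one time instant after another. The Jacobian of this map is one.

A decoder that knows $H^\circ$ and the messages outside $\mathcal S$ can first decode the messages of $\mathcal A$ from $Y_{\mathcal A}$. It can then rebuild $Y$ and decode those of $\mathcal B$. Fano's inequality gives
$$BT\sum_{u\in\mathcal S}R_u\le h(Y_{\mathcal A},\Psi|H^\circ)-h(Y|M,H^\circ)+o(B). \tag{17}$$

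*Step 3: an entropy bound.* In each block, let $\Xi_j$ be the matrix with rows $\beta^{-1/2}x_v$ for $v\in\mathcal N_j$ and $N_u$ for $u\in\mathcal C_j$. We claim that
$$\sum_j\bar{\mathbb E}\|\Xi_j\hat\Gamma_j^{-1/2}\|^2\le cKT. \tag{18}$$
Each row $N_u$ contributes at most $cT$, by Lemma 2(a) and $\Omega_u\preceq c\hat\Gamma_j$. If $\beta=P$, each row $\beta^{-1/2}x_v$ contributes at most $T$, since $\hat\Gamma_j\succeq I$. If $\beta=r^{\eta-d}$, these rows together contribute at most $r^d\operatorname{tr}(\Gamma_j^{-1}L_j)\le2^\eta r^dT$. This proves (18).

Let $D$ be a function of $H^\circ$ with $p$ linearly independent rows. Bound the entropy of $D\Xi_j$ by its cross-entropy with the Gaussian law of covariance $DD^\dagger\otimes\hat\Gamma_j$. Since $(DD^\dagger)^{-1/2}D$ has operator norm one,
$$h(D\Xi_j|H^\circ,\hat\Gamma)\le T\,\mathbb E\log\det(DD^\dagger)+p\,\mathbb E\log\det(\pi\hat\Gamma_j)+\mathbb E\|\Xi_j\hat\Gamma_j^{-1/2}\|^2. \tag{19}$$

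*Step 4: the determinants.* We have $Y_{\mathcal A_j}=D_1\Xi_j$, with $D_1D_1^\dagger=I+\beta H_{\mathcal A_j\mathcal N_j}H_{\mathcal A_j\mathcal N_j}^\dagger$. Hadamard's and Jensen's inequalities give
$$\mathbb E\log\det(D_1D_1^\dagger)\le|\mathcal A_j|(C^*+c). \tag{20}$$

Similarly, $\Psi_j=D_2\Xi_j$, with $D_2D_2^\dagger=\Pi(I+\beta H'H'^\dagger)\Pi^\dagger$. Here $H'$ contains the gains from $\mathcal N_j\setminus\mathcal C_j$ into $\mathcal C_j$, and $\Pi\Pi^\dagger=I+FF^\dagger$. Eigenvalue interlacing gives
$$\log\det(D_2D_2^\dagger)\le\log\frac{\det(G^\dagger G+H_{\mathcal D_j\mathcal B_j}^\dagger H_{\mathcal D_j\mathcal B_j})}{|\det G|^2}+\log\det(I+\beta H'H'^\dagger).$$
The first term has expectation at most $cn_j$, by (16) and Hadamard's inequality.

For the second term, let $\delta_u\le r$ be the distance from $u$ to the complement of its cell in $\mathbb Z^d$. Each value of $\delta_u$ is taken by at most $cr^{d-1}$ users of the cell. As $\beta\le r^{\eta-d}$, the expectation of the second term is at most
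$$\sum_{u\in\mathcal C_j}\log\big(1+c(r/\delta_u)^{\eta-d}\big)\le cr^{d-1}\sum_{\delta=1}^r\big(1+\log(r/\delta)\big)\le cn_j .$$
Hence
$$\mathbb E\log\det(D_2D_2^\dagger)\le cn_j. \tag{21}$$

*Step 5: conclusion.* In each block, bound the first entropy in (17) by $H(\hat\Gamma)$ plus the conditional entropies of all the $Y_{\mathcal A_j}$ and $\Psi_j$. Apply (19) to each of them, noting that $D_1$ and $D_2$ have $n_j$ rows together.

By Lemma 2(a) and (b), the terms $n_j\log\det\hat\Gamma_j$ cancel against $h(Y|M,H^\circ)$, up to $cKT+cr^dT\log(2+P)$ per block. Using (18), (20), (21) and Lemma 2(c), and letting $B\to\infty$, we obtain
$$\sum_{u\in\mathcal S}R_u\le|\mathcal A|C^*+cK+cr^d\log\big(T(2+P)\big).$$
Finally, $|\mathcal A|\le(|\mathcal S|+m^d)/2$, and $m^dC^*\le Kr^{-d}\log(1+r^{\eta-d})\le cK$. This proves (15). ■

***Remarks 2:***

1. The gap in (15) must be averaged over the users, because one user can obtain about $\log P$ when all others are silent.
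2. In a large network with $T\le r^d$, a CSI range $r$ of order $P^{1/(\eta-d)}$ is necessary and sufficient for every user to obtain $\frac12\log P-O(1)$.
3. Part II also holds when each node has an arbitrary function of the gains of the links shorter than $r$. This is the side-information model of [3], restricted to nearby links.

### *Discussion:*

The two theorems show where the constant-gap theory depends on channel knowledge. When nearby links are known, Gaussian codebooks with alignment are within a constant gap in a network of any large size. When no link is known, Gaussian HK coding fails already for two users.

Several questions remain open. We have not determined the exact GDoF of Model A in the range (14), and the integer scheme may not be optimal. Proposition 2 covers proper Gaussian inputs within one coherence block. It does not cover improper inputs or covariances that span several blocks. Theorem 2 requires that the receivers are not given the distant gains, so it does not settle the $K$-user channel with the perfect receiver CSI assumed in [3].
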